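\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Conj}[Thm]{Conjecture}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{On arithmetic degrees of general polynomial maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A=(a_{ij})$ be an $N\times N$ matrix of positive integers, and let
$f\colon\A^N\to\A^N$ be a general polynomial map over $\Qb$ with
$\deg_{x_j}f_i=a_{ij}$. We prove all four parts of the Kawaguchi--Silverman
conjecture for $f$, in every dimension. We also show that
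$h(f^n(P))\asymp\delta_f^n h(P)$ uniformly for $S$-integral points $P$ outside a
proper closed subset. The same method gives $\alpha_g(P)=\delta_g$ for dense orbits
of the automorphisms $g(x,y)=(f(x)+y,x)$ when all $a_{ij}\ge2$. Under further
conditions on $A$, it gives the dynamical Mordell--Lang conjecture for $f$ over $\Qb$.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon X\dashrightarrow X$ be a dominant rational self-map of a smooth projective
variety over $\Qb$. Matsuzawa \cite{Mat} proved that the first dynamical degree of $f$
bounds the growth rate of the height along every orbit. The reverse inequality is
expected for Zariski dense orbits. We prove it for general polynomial maps with
prescribed positive partial degrees.

\begin{flushleft}
{\bf Dynamical and arithmetic degrees}
\end{flushleft}

Fix an ample divisor $H$ on $X$ with height function $h_H$, and put
$h_H^+=\max\{h_H,1\}$. For a point $P\in X(\Qb)$ whose forward orbit is defined, set
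\[
\delta_f=\lim_{n\to\infty}\bigl((f^n)^*H\cdot H^{\dim X-1}\bigr)^{1/n},\qquad
\alpha_f(P)=\lim_{n\to\infty}h_H^+(f^n(P))^{1/n}.
\]
The first limit always exists. By \cite[Theorem 1.4]{Mat}, for each $\epsilon>0$ there
is a constant $C$, independent of $n$ and $P$, with
\begin{equation}\label{upper}
h_H^+(f^n(P))\le C(\delta_f+\epsilon)^n h_H^+(P).
\end{equation}
Hu and Song \cite{HS} recently replaced the loss $\epsilon$ by a power of $n$.

\begin{Conj}[Kawaguchi--Silverman \cite{KS}]\label{ksc}\leavevmode
\begin{enumerate}
\item $\alpha_f(P)$ exists.
\item $\alpha_f(P)$ is an algebraic integer.
\item For fixed $f$, it takes only finitely many values.
\item $\alpha_f(P)=\delta_f$ whenever the orbit of $P$ is Zariski dense.
\end{enumerate}
\end{Conj}

For arbitrary rational maps, (2) and (3) are false \cite{MW,LS}, while (1) and (4) are
open. If the orbit meets every proper closed subset in a finite set, then $\alpha_f(P)$
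exists and is a ratio of two consecutive dynamical degrees \cite{Mat2}. The difficulty
in (4) is to exclude the ratios lying in $[1,\delta_f)$. Beyond endomorphisms of
projective varieties, the known cases of (4) include:
\begin{enumerate}
\item monomial maps \cite{Sil}, and self-morphisms of semi-abelian varieties \cite{MS};
\item regular affine automorphisms \cite{Kaw,KS2};
\item surface maps whose topological degree is less than $\delta_f$ or equal to
$\delta_f^2$ \cite{Xie2}; see also \cite{JW,MW}.
\end{enumerate}

\begin{flushleft}
{\bf Nondegenerate polynomial maps}
\end{flushleft}

Let $N\ge2$, and let $A=(a_{ij})$ be an $N\times N$ matrix of positive integers with
spectral radius $\rho(A)$. Consider the vector space of polynomial maps
$f=(f_1,\dots,f_N)$ over $\Qb$ with $\deg_{x_j}f_i\le a_{ij}$. For a nonempty subset $J$
of $[N]=\{1,\dots,N\}$, let $f_i^J\in\Qb[x_j:j\notin J]$ be the coefficient of
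$\prod_{j\in J}x_j^{a_{ij}}$ in $f_i$.

\begin{Def}\label{nondeg}
The map $f$ is \emph{nondegenerate of multidegree $A$} if the following holds for every
nonempty $J$ and every $q\in\Qb^{J^c}$. At most $|J^c|$ of the polynomials
$f_1^J,\dots,f_N^J$ vanish at $q$, and if exactly $|J^c|$ of them vanish, then their
differentials at $q$ are linearly independent.
\end{Def}

By Bertini's theorem this holds on a dense Zariski open subset. An explicit example is
$f_i=\prod_jp_{ij}(x_j)+r_i$, where $\deg p_{ij}=a_{ij}$, each product $\prod_ip_{ij}$
is squarefree, and $r_i$ is any polynomial with $\deg_{x_j}r_i<a_{ij}$ for all $j$.

Write $h$ for the Weil height on $\A^N\subset\PP^N$. It is comparable to the ample
height $\sum_jh(x_j)$ of $(\PP^1)^N$. Our main result is as follows.

\begin{Thm}\label{main}
Let $f$ be nondegenerate of multidegree $A$. Then $\delta_f=\rho(A)$, and all four
parts of Conjecture \ref{ksc} hold for
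$f\colon(\PP^1)^N\dashrightarrow(\PP^1)^N$. Moreover:
\begin{enumerate}
\item[(a)] If $\alpha_f(P)>1$, then $h^+(f^n(P))\asymp\alpha_f(P)^n$.
\item[(b)] There is a proper closed subset $W\subset\A^N$ such that every
$P\in\A^N(\Qb)$ with $\alpha_f(P)<\delta_f$ is preperiodic or satisfies
$f^n(P)\in W$ for all large $n$.
\end{enumerate}
\end{Thm}

There is also a uniform lower bound, a counterpart of \eqref{upper}. Let $s(P)$ be
the number of places of $\Q(P)$ that are archimedean or at which $P$ is not integral.

\begin{Thm}\label{uniform}
Let $f$ be nondegenerate, and let $s\ge1$. There are a proper closed subset
$Y\subset\A^N$ and a constant $C>0$ such that
\[
C^{-1}\delta_f^nh^+(P)\le h^+(f^n(P))\le C\delta_f^nh^+(P)
\]
for all $n\ge0$ and all $P\in(\A^N\setminus Y)(\Qb)$ with $s(P)\le s$.
\end{Thm}

The next theorem is a case of the dynamical Mordell--Lang conjecture \cite{BGT}.

\begin{Thm}\label{dml}
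Suppose that the characteristic polynomial of $A$ is irreducible over $\Q$ and that all
$a_{ij}\ge N$. Then the following holds for $f$ in a dense Zariski open set of maps of
multidegree $A$. For every $P\in\A^N(\Qb)$ and every closed subset $V\subset\A^N$, the
set $\{n:f^n(P)\in V\}$ is the union of a finite set and finitely many arithmetic
progressions.
\end{Thm}

The method applies to invertible maps as well.

\begin{Thm}\label{auto}
Let $f$ be nondegenerate of multidegree $A$ with all $a_{ij}\ge2$, and let $g$ be the
automorphism $(x,y)\mapsto(f(x)+y,x)$ of $\A^{2N}$. Then $\delta_g=\rho(A)$. If the
forward orbit of $P$ is Zariski dense, then $h^+(g^n(P))\asymp\delta_g^n$, and in
particular $\alpha_g(P)=\delta_g$.
\end{Thm}

Thus the canonical height of a dense orbit of $f$ or $g$ is positive, as Silverman
conjectured in \cite{Sil}.

\begin{Rem}
We do not prove Conjecture \ref{ksc} for all polynomial maps. The proof uses both
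nondegeneracy and the positivity of all $a_{ij}$. For example, it does not apply to
$(x,y)\mapsto(y,y^2-x^3)$.
\end{Rem}

An orbit of a polynomial map is unbounded at only finitely many places. At each of
them, in a suitable limit, it either tends to $(\infty,\dots,\infty)$ at the maximal
rate or lies on a formal stable manifold of positive codimension. If the second
alternative held at all these places, an auxiliary polynomial would violate the product
formula. To treat orbits that are not dense, we run this argument on an arbitrary
subvariety. The main geometric step, Proposition \ref{rigid}, shows that a subvariety
of dimension at least two with a branch in a stable manifold is eventually mapped into
affine subspaces on which the corresponding coordinates are constant.

The auxiliary polynomial is that of Runge's method; see \cite{Lev} for versions in
higher dimension. Xie \cite{Xie} used auxiliary polynomials together with valuations at
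infinity for polynomial maps of the plane. Rescaled limits of absolute values are
standard in the theory of globally valued fields \cite{GVF}. Polynomial maps with
several rates of escape were studied over $\mathbb C$ by Dinh and Sibony \cite{DS}.

Section \ref{sec:runge} sets up Runge's method, and \S\ref{sec:inf} describes the
dynamics at infinity. Theorems \ref{main}, \ref{uniform} and \ref{dml} are proved in
\S\ref{sec:end}, and Theorem \ref{auto} in \S\ref{sec:aut}.

\begin{flushleft}
{\bf Notation.}
\end{flushleft}

For a vector, $\|\cdot\|$ is the maximum norm. For a matrix $B$ with nonnegative
entries, $\|B\|=\|B\one\|$, where $\one=(1,\dots,1)$. Inequalities between vectors are
coordinatewise. At a place $v$ of a number field $K$, the absolute value $|\cdot|_v$
extends the usual one on $\Q$, and $n_v=[K_v:\Q_v]/[K:\Q]\le1$.

A sequence of points or curves in an irreducible variety $Z$ is \emph{generic} if every
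proper closed subset contains only finitely many of its terms. Over $\Qb$ there are
countably many closed subsets, so every Zariski dense collection contains a generic
sequence.

\section{Runge's method}\label{sec:runge}

Let $K$ be a number field. A \emph{valued point} is a point $x\in L^M$, where
$L\supset K$ is a field with a non-archimedean absolute value that is trivial on $K$.
It is \emph{unbounded} if $\|x\|>1$. Let $\dim x$ be the transcendence degree of
$K(x)/K$. Let $V_m(x)\subset L$ be the $K$-span of the monomials of degree at most $m$
in the coordinates of $x$, so that $\dim_KV_m(x)\asymp m^{\dim x}$.

\begin{Def}
The valued point $x$ is \emph{thin} if the subspace $\{\phi\in V_m(x):|\phi|<1\}$ has
codimension $O(m^{\dim x-1})$ in $V_m(x)$.
\end{Def}

Let $F$ be a finite polynomial self-map of $\A^M$ over $K$. Then $\dim F(x)=\dim x$ and
$V_m(F(x))\subset V_{m\deg F}(x)$. Hence $F(x)$ is thin whenever $x$ is.

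Let $Z\subset\A^M$ be a geometrically irreducible closed subvariety over $K$ of positive
dimension, and let $x\in K(Z)^M$ be its generic point. A \emph{system at infinity} on
$Z$ is a finite family of non-archimedean absolute values $|\cdot|_i$ on $K(Z)$, trivial
on $K$, such that $x$ is unbounded for at least one of them and
\begin{equation}\label{product}
\prod_i|\phi|_i\ge1\qquad\text{for all nonzero }\phi\in K[Z].
\end{equation}

\begin{Lem}\label{runge}
Every system at infinity has a member for which $x$ is unbounded and none of the points
$F^n(x)$, $n\ge0$, is thin.
\end{Lem}

\begin{proof}
Let $I$ be the set of indices for which $x$ is unbounded. If the lemma fails, there is
one $n$ such that $F^n(x)$ is thin for all $i\in I$. For large $m$, a dimension count
gives a nonzero $\phi\in V_m(F^n(x))\subset K[Z]$ with $|\phi|_i<1$ for all $i\in I$.
Since $|\phi|_i\le1$ for $i\notin I$, this contradicts \eqref{product}.
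\end{proof}

We obtain such systems in two ways. Fix a nonprincipal ultrafilter $\mathcal U$ on
$\mathbb N$. The phrase ``for most $k$'' refers to $\mathcal U$.

{\bf Systems from points.}
Let $(P_k)$ be a generic sequence in $Z(\Qb)$ with $s(P_k)$ bounded. The degrees of the
$P_k$ are then bounded, so $h(P_k)\to\infty$ by Northcott's theorem. Choose distinct
places $v_{k,1},\dots,v_{k,r}$ of $K(P_k)$, with $r$ independent of $k$, which include
the archimedean places and those where $P_k$ is not integral. For nonzero
$\phi\in K[Z]$ put
\begin{equation}\label{frompoints}
\log|\phi|_i=\lim_{\mathcal U}\frac{n_{v_{k,i}}\log|\phi(P_k)|_{v_{k,i}}}{h(P_k)}.
\end{equation}
Each limit is at most $\deg\phi$. The sum of $n_v\log|\phi(P_k)|_v$ over the remaining
places is bounded above independently of $k$. By the product formula, the limits are
therefore finite and satisfy \eqref{product}. Each $|\cdot|_i$ is multiplicative. It is
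ultrametric and trivial on $K$ because $h(P_k)\to\infty$. Finally
$\sum_i\log^+\|x\|_i=1$. So we have a system at infinity.

{\bf Systems from curves.}
A \emph{puncture} of an irreducible closed curve in $\A^M$ is a point at infinity of its
smooth projective model. Let $(C_k)$ be a generic sequence of irreducible curves in
$Z_{\Qb}$, each with exactly $r$ punctures $p_{k,i}$. Let $d_k$ be the largest order of
a pole of a coordinate on $C_k$. The same verification shows that
\begin{equation}\label{fromcurves}
\log|\phi|_i=-\lim_{\mathcal U}d_k^{-1}\operatorname{ord}_{p_{k,i}}(\phi|_{C_k})
\end{equation}
defines a system at infinity.

\section{Dynamics at infinity}\label{sec:inf}

From now on $f$ is nondegenerate of multidegree $A$.

\begin{Def}
A \emph{type} is a pair $\tau=(J,q)$, with $\emptyset\ne J\subset[N]$ and
$q\in\Qb^{J^c}$, such that exactly $|J^c|$ of the $f_i^J$ vanish at $q$. We put
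\[
J^+=\{i:f_i^J(q)\ne0\},\quad B_\tau=(a_{ij})_{i\in J^+,\,j\in J},\quad
\Pi_\tau=\{x\in\A^N:x_j=q_j\text{ for }j\notin J\}.
\]
An \emph{itinerary} is a sequence of types $\tau_m=(J_m,q_m)$, $m\ge n$, with
$J_{m+1}=J_m^+$. We then write $B_m=B_{\tau_m}$.
\end{Def}

Note that $|J^+|=|J|$. Simple zeros are isolated, so there are finitely many types. We
always take $K$ so large that $f$ and all types are defined over $K$. A valued point $x$
\emph{has type} $(J,q)$ if $|x_j|>1$ for $j\in J$ and $|x_j-q_j|<1$ for $j\notin J$.
In that case
\begin{equation}\label{trop}
|f_i(x)|=\prod_{j\in J}|x_j|^{a_{ij}}\qquad(i\in J^+).
\end{equation}

\begin{Lem}\label{itinerary}
Let $x$ be an unbounded valued point. Then $f(x)$ is unbounded, and there is an
itinerary $(\tau_m)_{m\ge n}$ such that $f^m(x)$ has type $\tau_m$ for all $m\ge n$.
\end{Lem}

\begin{proof}
Put $J=J(x)=\{j:|x_j|>1\}$. Let $\bar x$ be the reduction of $(x_j)_{j\notin J}$, and
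let $I=\{i:f_i^J(\bar x)\ne0\}$. The conditions of Definition \ref{nondeg} persist over
every extension field, so $|I|\ge|J|$. The equality in \eqref{trop} holds for $i\in I$.
Hence $J(f(x))\supset I$, and $|J(f(x))|\ge|J(x)|$.

If these two numbers are equal, then $J(f(x))=I$ and $\bar x$ is a simple common zero
of $|J^c|$ of the $f_i^J$. So $(J,\bar x)$ is a type, with $J^+=J(f(x))$. The lemma
follows because the nondecreasing sequence $|J(f^m(x))|$ is eventually constant.
\end{proof}

Applied to germs of curves at infinity, the first assertion shows that $f$ is proper.
Hence $f$ is finite. We call the itinerary of $x$, considered up to finitely many
terms, its \emph{tail}.

In the situation of Lemma \ref{itinerary}, write $x_m=f^m(x)$ and
\[
t_m=(1/x_{m,j})_{j\in J_m},\qquad u_m=(x_{m,j}-q_{m,j})_{j\notin J_m}\qquad(m\ge n).
\]

\begin{Lem}\label{series}
In the completion of $L$, every coordinate of $t_m$ and $u_m$, $m\ge n$, is the value at
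$t_n$ of a power series over $K$ without constant term.
\end{Lem}

\begin{proof}
We omit the index $m$ and use a prime for $m+1$. Put
$t^{a_i}=\prod_{j\in J}t_j^{a_{ij}}$. Then $t^{a_i}f_i$ is a polynomial $F_i(u,t)$ with
$F_i(u,0)=f_i^J(q+u)$, and
\begin{equation}\label{cross}
F_i(u,t)=t^{a_i}(q_i'+u_i')\quad(i\notin J^+),\qquad
t_i'=t^{a_i}/F_i(u,t)\quad(i\in J^+).
\end{equation}
For $i\in J^+$ we have $F_i(0,0)\ne0$. By nondegeneracy,
$(F_i)_{i\notin J^+}\equiv\Lambda u$ modulo the ideal $(t)+(u)^2$, with $\Lambda$
invertible. After multiplying the first group of equations by $\Lambda^{-1}$, we can
apply Lemma \ref{stable}.
\end{proof}

\begin{Prop}\label{rigid}
Let $Z\subset\A^N$ be a geometrically irreducible closed subvariety over $K$ of
dimension $e\ge2$, with generic point $x$. Let $w$ be a non-archimedean absolute value
on $K(Z)$, trivial on $K$, for which $x$ is unbounded and no $f^n(x)$ is thin. Let
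$(\tau_m)$ be its tail. Then
\[
f^m(Z)\subset\Pi_{\tau_m}\qquad\text{for all large }m.
\]
In particular, $J_m$ is then the set of coordinates that are nonconstant on $f^m(Z)$.
\end{Prop}

\begin{proof}
In Steps 1--3, $w$ is any non-archimedean absolute value on $K(Z)$, trivial on $K$, for
which $x$ is unbounded. Let $(\tau_m)_{m\ge n}$ be its itinerary. Let $Y$ be the
normalization in $K(Z)$ of the closure of $f^n(Z)$ in $(\PP^1)^N$. The center $y\in Y$
of $w$ lies over the $K$-point with coordinates $q_n$ and $\infty$, so it is a closed
point. Let $(\cO,\fm)$ be its local ring. Since $\cO$ is normal and excellent, its
completion $\widehat\cO$ is a domain of dimension $e$. The inclusion of $\cO$ in $K(Z)$
extends continuously to a homomorphism $\iota$ from $\widehat\cO$ to the $w$-adic
completion of $K(Z)$.

\smallskip
\emph{Step 1. If $\iota$ is not injective, then $x_n$ is thin.}
Let $\pi=\prod_{j\in J_n}t_{n,j}$, so that $\pi^mV_m(x_n)\subset\cO$. There is an
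integer $c$ such that, for all $m\ge1$, the elements of $\iota(\widehat\fm^{cm})$ have
absolute value less than $|\pi|^m$. The ring $\iota(\widehat\cO)$ has dimension at most
$e-1$. So $\iota(\widehat\fm^{cm})$ has $K$-codimension $O(m^{e-1})$ in it, and the
claim follows.

\smallskip
\emph{Step 2. If $\iota$ is injective, then every absolute value centered at $y$ has the
same tail as $w$.}
Let $\phi\in K(Z)$ be a coordinate of $t_m$ or $u_m$, with $m\ge n$. By Lemma
\ref{series}, $\phi=\iota(\hat\phi)$ for some $\hat\phi\in\widehat\fm$. Write $\phi=a/b$
with $a,b\in\cO$. Injectivity gives $a=b\hat\phi$. By faithful flatness,
$a\in b\widehat\fm\cap\cO=b\fm$. Thus $\phi\in\fm$, and $|\phi|<1$ for every absolute
value centered at $y$.

\smallskip
\emph{Step 3. If $w$ is Abhyankar, then $\iota$ is injective.}
The hypothesis means that the rational rank of $w$ and the transcendence degree of its
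residue field add up to $e$. The Noetherian local domain $\iota(\widehat\cO)$ is
dominated by a valuation that extends $w$. Abhyankar's inequality \cite{Abh} says that
the corresponding sum for this valuation is at most $\dim\iota(\widehat\cO)$. So
$\dim\iota(\widehat\cO)\ge e$, which forces $\ker\iota=0$.

\smallskip
\emph{Step 4.}
Now let $w$ be as in the proposition. By Steps 1 and 2, a divisorial valuation $w_0$
centered at $y$ has the same tail as $w$. Let $\overline Z$ be the closure of $Z$ in
$(\PP^1)^N$. Choose a resolution $\widetilde Z\to\overline Z$ such that the preimage $D$
of $\overline Z\setminus Z$ is a simple normal crossing divisor, one of whose components
corresponds to $w_0$. The set $\overline Z\setminus Z$ supports an ample divisor, and
$e\ge2$. Its preimage in the normalization is therefore connected
\cite[III.7.9]{Har}, and so is $D$ by Zariski's connectedness theorem.

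Suppose that two components $E,E'$ of $D$ meet. For $\theta\in[0,1]$, let $w_\theta$ be
the monomial valuation with weights $(1-\theta,\theta)$ at a fixed generic point of
$E\cap E'$. Each $w_\theta$ is Abhyankar, $x$ is unbounded for it, and
$\theta\mapsto|\phi|_{w_\theta}$ is continuous for every $\phi$. Having a given closed
point as center is expressed by finitely many strict inequalities $|\phi|<1$. By Steps 2
and 3, the tail of $w_\theta$ is thus locally constant in $\theta$. Hence $E$ and $E'$
have the same tail.

It follows that all components of $D$ have the tail of $w$. For large $m$ and
$j\notin J_m$, the function $x_{m,j}-q_{m,j}$ is regular on $\widetilde Z\setminus D$
and vanishes along every component of $D$. So it is zero. The coordinates $x_{m,j}$ with
$j\in J_m$ are nonconstant because $|x_{m,j}|_w>1$.
\end{proof}

\section{Endomorphism case}\label{sec:end}

Put $\delta=\rho(A)\ge2$, and choose $\xi>0$ with $A\xi=\delta\xi$. Lemma \ref{canon}
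then provides a canonical height $\hat h_f$.

We need two elementary estimates. Let $(J,q)$ be a type and $i\in J^+$. On $\Pi_{(J,q)}$,
the polynomial $f_i$ equals $\prod_{j\in J}x_j^{a_{ij}}$ times a polynomial in the
$1/x_j$ with nonzero constant term. Since there are finitely many types, there are
constants $R>c>0$ with the following properties, for all $P\in\Pi_{(J,q)}(\Qb)$ and all
places $v$ of $K(P)$:
\begin{gather}
h(f_i(P))\le\sum_{j\in J}a_{ij}h(P_j)+c,\label{glob}\\
\Bigl|\log|f_i(P)|_v-\sum_{j\in J}a_{ij}\log|P_j|_v\Bigr|\le c
\quad\text{if }\min_{j\in J}\log|P_j|_v\ge R.\label{loc}
\end{gather}

\begin{Prop}\label{growth}
Let $Z\subset\A^N$ be an irreducible closed subvariety of dimension at least two. Let
$(P_k)$ be a generic sequence in $Z(\Qb)$ with $s(P_k)$ bounded. Then there are an
itinerary $(\tau_m)_{m\ge n}$ and a constant $C>0$ with the following properties.
\begin{enumerate}
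\item For $m\ge n$, we have $f^m(Z)\subset\Pi_{\tau_m}$, and $J_m$ is the set of
coordinates that are nonconstant on $f^m(Z)$.
\item For most $k$, there is a place $v$ with $\log|f^n(P_k)_j|_v\ge R$ for all
$j\in J_n$, and
\[
C^{-1}h(P_k)\le\frac{h(f^m(P_k))}{\|B_{m-1}\cdots B_n\|}\le Ch(P_k)
\qquad\text{for all }m\ge n.
\]
\end{enumerate}
\end{Prop}

\begin{proof}
Enlarge $K$ so that $Z$ is defined over it. Apply Lemma \ref{runge} to the system
\eqref{frompoints}, and apply Proposition \ref{rigid} to the resulting member
$|\cdot|_i$. This gives (1). Since $f$ is finite, $|J_m|\ge\dim Z\ge2$. Hence
$B_m\one\ge2\cdot\one$.

Put $H_m=(h(f^m(P_k)_j))_{j\in J_m}$. By \eqref{glob},
$H_{m+1}+c\one\le B_m(H_m+c\one)$. The coordinates outside $J_m$ lie in a fixed finite
set, so the upper bound follows.

Put $v=v_{k,i}$ and $\ell_m=(\log|f^m(P_k)_j|_v)_{j\in J_m}$. The point $f^n(x)$ has
type $\tau_n$ for $|\cdot|_i$. So there is $\eta>0$ with
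$n_v\ell_n\ge2\eta h(P_k)\one$ for most $k$. Since $h(P_k)\to\infty$ and $n_v\le1$, we
have, for most $k$,
\[
\ell_n\ge R\one,\qquad n_v(\ell_n-c\one)\ge\eta h(P_k)\one .
\]
By \eqref{loc} and induction, $\ell_m\ge R\one$ and
\begin{equation}\label{trap}
\ell_{m+1}-c\one\ge B_m(\ell_m-c\one)\qquad(m\ge n).
\end{equation}
Therefore $h(f^m(P_k))\ge n_v\|\ell_m\|\ge\eta h(P_k)\|B_{m-1}\cdots B_n\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
For an integer point with sufficiently large coordinates, \eqref{trap} holds at an
archimedean place with all $B_m=A$. The height of its $m$-th iterate is thus at least a
constant times $\|A^m\|\ge\delta^m$. By \eqref{upper} and Lemma \ref{canon}, we get
$\delta_f=\delta$, as well as the upper bound of the theorem.

We claim that $\hat h_f(P)/h^+(P)$ has a positive lower bound on the points with
$s(P)\le s$ outside some proper closed subset. Otherwise this ratio tends to $0$ along a
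generic sequence $(P_k)$ of such points. Apply Proposition \ref{growth} with $Z=\A^N$.
By (1), all $J_m=[N]$ and $B_m=A$. By (2), the ratio is bounded below for most $k$,
which is a contradiction. The lower bound now follows from
$\delta^n\hat h_f(P)=\hat h_f(f^n(P))\le Ch^+(f^n(P))$.
\end{proof}

Curves need a separate treatment, since their boundary may be disconnected. Let
$\mathcal C$ be the set of irreducible periodic curves in $\A^N$ that contain a point
with infinite orbit. If $C\in\mathcal C$ has period $r$ and $f^r|_C$ has degree $d$, put
$\beta(C)=d^{1/r}$.

\begin{Lem}\label{curves}
Every $C\in\mathcal C$ is rational. The function $\beta$ takes finitely many values on
$\mathcal C$, and the union of the curves with $\beta(C)\ne\delta$ is not Zariski dense.
\end{Lem}

\begin{proof}
The map $f^r$ induces a finite self-map of infinite order of the normalization of $C$.
A smooth affine curve of negative Euler characteristic has no such map. So $C$ is
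rational and has one or two punctures. Each puncture is fixed by $f^{2r}$ with
ramification index $d^2$. Hence, if $z$ is the generic point of $C$ with the absolute
value of a puncture, then $\log\|f^{2rm}(z)\|=d^{2m}\log\|z\|$. Together with
$\log\|f^{m+1}(z)\|\le\deg f\cdot\log\|f^m(z)\|$, this gives
\begin{equation}\label{beta}
\beta(C)=\lim_{m\to\infty}\bigl(\log\|f^m(z)\|\bigr)^{1/m}.
\end{equation}

Let $(C_k)$ be a sequence in $\mathcal C$ that is generic in an irreducible subvariety
$Z$ with $\dim Z\ge2$. Passing to a subsequence, we may assume that the number of
punctures is constant. Apply Lemma \ref{runge} and Proposition \ref{rigid} to the system
\eqref{fromcurves}. We obtain an index $i$ and an itinerary $(\tau_m)_{m\ge n}$ with
$f^m(Z)\subset\Pi_{\tau_m}$. For most $k$, the coordinates of $f^n$ indexed by $J_n$ have
poles at $p_{k,i}$. By \eqref{trop} and induction, the point $f^m(z)$ for this puncture
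has type $\tau_m$ for all $m\ge n$. So \eqref{beta} gives
\[
\beta(C_k)=\lim_{m\to\infty}\|B_{m-1}\cdots B_n\|^{1/m}\qquad\text{for most }k.
\]
This value does not depend on $k$, and it equals $\delta$ if $Z=\A^N$. The last
assertion of the lemma follows.

If $\beta$ took infinitely many values, we could choose infinitely many curves with
pairwise distinct values. Let $Z$ be an irreducible subvariety of least dimension
containing infinitely many of them. These form a generic sequence in $Z$, and
$\dim Z\ge2$. This contradicts the previous paragraph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Each $f_i$ has a pole along every boundary divisor of $(\PP^1)^N$. So a boundary point
at which $f$ is defined is mapped to the fixed point $(\infty,\dots,\infty)$.
Preperiodic points have $\alpha_f(P)=1$. We may therefore assume that $P\in\A^N(\Qb)$
has infinite orbit.

After replacing $P$ by an iterate, there are $r\ge1$ and an irreducible closed
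subvariety $Z$ of positive dimension such that $f^r(Z)=Z$ and the $f^r$-orbit of $P$ is
dense in $Z$. The orbit is defined over one number field and is integral outside a
finite set of places. Thus $s(f^m(P))$ is bounded.

Suppose that $\dim Z=1$, so that $Z\in\mathcal C$. If $\beta(Z)=1$, then $f^r$ acts on
$Z$ by a M\"obius transformation, and $\alpha_f(P)=1$. Otherwise the canonical height
on $\PP^1$ gives $h^+(f^{rm}(P))\asymp\beta(Z)^{rm}$. Since $h^+\circ f\le Ch^+$, we get
$h^+(f^m(P))\asymp\beta(Z)^m$.

Suppose that $\dim Z\ge2$. Apply Proposition \ref{growth} to a generic sequence in the
$f^r$-orbit. By (1), the type $\tau_m$ is determined by $f^m(Z)$, so the itinerary has
period $r$. We extend it periodically to all $m\ge0$, and (1) remains true. By (2) and
the Perron--Frobenius theorem,
\[
h^+(f^m(P))\asymp\beta(Z)^m,\qquad\beta(Z):=\rho(B_{r-1}\cdots B_0)^{1/r}.
\]

In both cases $\alpha_f(P)=\beta(Z)$, which is an algebraic integer. Also
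$\beta(\A^N)=\delta$. This proves (a), and parts (1), (2) and (4) of Conjecture
\ref{ksc}.

For part (3), it remains by Lemma \ref{curves} to show that $\beta(Z)$ takes finitely
many values when $\dim Z\ge2$. Let $\Pi_b$ be the union of the $\Pi_\tau$ of codimension
$b$, and put $W_b=\bigcap_{m\ge0}f^{-m}(\Pi_b)$. For $b=|J_0^c|$, the variety $Z$ lies in
an irreducible component $T$ of $W_b$. Each $f^m(T)$ lies in some $\Pi_\tau$ of
codimension $b$. This $\Pi_\tau$ contains $f^m(Z)$, on which exactly $b$ coordinates are
constant, so $\tau=\tau_m$. Hence $J_m$ is the set of coordinates that are nonconstant
on $f^m(T)$. It follows that $\beta(Z)$ depends only on $T$, and there are finitely many
pairs $(b,T)$.

Finally, let $\Pi=\bigcup_{b\ge1}\Pi_b$. If $\dim Z\ge2$ and $\beta(Z)\ne\delta$, then
$J_m\ne[N]$, so all $f^m(Z)$ lie in $\Pi$. Thus (b) holds with $W$ the closure of the
union of $\Pi$ and the curves $C\in\mathcal C$ with $\beta(C)\ne\delta$.
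\end{proof}

\begin{proof}[Proof of Theorem \ref{dml}]
We first show that a general $f$ satisfies
\begin{equation}\label{empty}
\Pi\cap f^{-1}(\Pi)\cap\dots\cap f^{-N}(\Pi)=\emptyset .
\end{equation}
Let $\mathcal E$ be the space of polynomial maps whose partial degrees are all at most
$N-1$. Since $a_{ij}\ge N$, adding $\varepsilon\in\mathcal E$ to $f$ changes none of the
$f_i^J$, and hence does not change $\Pi$. Prescribing the values of $f+\varepsilon$ at
$r\le N$ distinct points imposes $rN$ independent linear conditions on $\varepsilon$.

Consider an orbit segment $Q_0,\dots,Q_N$ of $f+\varepsilon$ contained in $\Pi$. If
$Q_0,\dots,Q_{N-1}$ are distinct, the segment imposes $N^2$ conditions and depends on at
most $(N+1)(N-1)$ parameters. Otherwise it consists of $r<N$ distinct points, mapped
among themselves. Then it imposes $rN$ conditions and depends on at most $r(N-1)$
parameters. So no such segment exists for general $\varepsilon$. Condition \eqref{empty}
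is constructible in $f$, and we have shown that it is dense. It therefore holds on a
dense open set of nondegenerate maps.

Take such an $f$ and a point $P$. The conclusion is clear if the closure of the orbit
has dimension at most one. Otherwise $\dim Z\ge2$ in the previous proof, and
\eqref{empty} forces $J_m=[N]$. By Proposition \ref{growth}(2) and \eqref{loc}, there is
a place $v$ at which $\ell_m=(\log|f^m(P)_j|_v)_j$ satisfies
$\ell_{m+1}=A\ell_m+O(1)$ for large $m$. By the Perron--Frobenius theorem,
$\delta^{-m}\ell_m$ converges to a multiple of $\xi$. This multiple is positive by
\eqref{trap}.

The entries of $\xi$ are linearly independent over $\Q$, since the characteristic
polynomial of $A$ is irreducible. Extend $v$ to $\Qb$. Every nonzero polynomial then has
a single monomial that dominates all the others at $f^m(P)$ as $m\to\infty$. So the
orbit meets each proper closed subset only finitely often.
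\end{proof}

\section{Automorphism case}\label{sec:aut}

Assume that all $a_{ij}\ge2$, and let $g(x,y)=(f(x)+y,x)$.

\begin{Lem}\label{dich}
Let $(x,y)$ be a valued point of dimension $2N$ with $\|x\|>1$ and $\|x\|\ge\|y\|$, and
put $(x_m,y_m)=g^m(x,y)$. Then either $(x,y)$ is thin, or there is an $n$ with
$\|x_n\|>\|y_n\|$ and $|x_{n,j}|>1$ for all $j$.
\end{Lem}

\begin{proof}
With $I$ and $J$ as in the proof of Lemma \ref{itinerary}, we have
$|f_i(x)|\ge\|x\|^2>\|y\|$ for $i\in I$. So $J(x_1)\supset I$ and $\|x_1\|>\|y_1\|$. As in
that proof, there is an itinerary $(\tau_m)_{m\ge n}$, with $n\ge1$, such that $x_m$ has
type $\tau_m$. If $J_n=[N]$, we are done. Suppose that $|J_n|<N$.

We use the notation of Lemma \ref{series} and add the coordinates $z_i=t^{a_i}y_i$ for
$i\in[N]$. They satisfy $|z_i|\le\|x\|^{-1}<1$. Equations \eqref{cross} become
\[
F_i(u,t)+z_i=t^{a_i}(q_i'+u_i')\quad(i\notin J^+),\qquad
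t_i'=\frac{t^{a_i}}{F_i(u,t)+z_i}\quad(i\in J^+),
\]
and $z_i'=(t')^{a_i}x_i$. As power series in $(u,t,z)$, the $t_i'$ are divisible by
$\pi^2$, where $\pi=\prod_{j\in J}t_j$. So the $z_i'$ are power series divisible by
$\pi$. Lemma \ref{stable} therefore applies with $(t,z)$ in the role of $t$. It shows
that the coordinates of $u_n$ lie in the ring $\mathcal R$ of values at $(t_n,z_n)$ of
power series over $K$. These series have $|J_n|+N\le2N-1$ variables.

Let $a=\max a_{ij}$, and take $\pi$ at time $n$. Then
$\pi^{am}V_m(x_n,y_n)\subset\mathcal R$. Choose an integer $b$ with
$\|(t_n,z_n)\|^b<|\pi|^a$. The values of the series of order at least $bm$ form a
subspace of $\mathcal R$ of codimension $O(m^{2N-1})$, and their absolute values are
less than $|\pi|^{am}$. So $(x_n,y_n)$ is thin. Applying the finite map $g^{-n}$, we see
that $(x,y)$ is thin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{auto}]
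Exchanging $x$ and $y$ conjugates $g^{-1}$ to $(x,y)\mapsto(-f(x)+y,x)$. So every
statement about $g$ has a counterpart for $g^{-1}$. Lemma \ref{canon}, with weights
$(\xi,\xi)$, gives canonical heights $\hat h_g$ and $\hat h_{g^{-1}}$.

After enlarging $R$ and $c$, the following holds at every place $v$. Let $(Q,Q')$ be an
algebraic point with
\begin{equation}\label{region}
\ell:=(\log|Q_j|_v)_j\ge R\one,\qquad\|Q'\|_v\le\|Q\|_v .
\end{equation}
Then $|Q_i'|_v\le e^{-R}\prod_j|Q_j|_v^{a_{ij}}$. Hence the vector $\ell'$ attached to
$g(Q,Q')$ satisfies $\|\ell'-A\ell\|\le c$, and $g(Q,Q')$ again satisfies
\eqref{region}. As in \eqref{trap}, we obtain
\begin{equation}\label{fast}
h(g^m(Q,Q'))\ge n_v\bigl(\min_j\ell_j-c\bigr)\delta^m .
\end{equation}
By \eqref{upper} and Lemma \ref{canon}, this shows that $\delta_g=\delta$.

Suppose that $P$ has dense forward orbit and that $\hat h_g(P)=0$. Choose a generic
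sequence $P_k=g^{m_k}(P)$. Then $\hat h_g(P_k)=0$, and
$\hat h_{g^{-1}}(P_k)=\delta^{-m_k}\hat h_{g^{-1}}(P)$ is bounded. By Lemma \ref{runge},
the generic point $(x,y)$ of $\A^{2N}$ is unbounded and not thin for some member
$|\cdot|_i$ of the system \eqref{frompoints}.

Assume that $\|x\|_i\ge\|y\|_i$. By Lemma \ref{dich}, there are $n$ and $\eta>0$ such
that, for most $k$, the point $g^n(P_k)$ satisfies \eqref{region} at $v=v_{k,i}$, with
$n_v(\min_j\ell_j-c)\ge\eta h(P_k)$. By \eqref{fast}, $\hat h_g(P_k)$ is unbounded, which
is a contradiction. If $\|y\|_i\ge\|x\|_i$, the same argument shows that
$\hat h_{g^{-1}}(P_k)$ is unbounded, which is again a contradiction.

So $\hat h_g(P)>0$, and hence $h^+(g^n(P))\asymp\delta^n$.
\end{proof}

\appendix
\section{Lemmas}

The first lemma is a formal version of the stable manifold theorem.

\begin{Lem}\label{stable}
Let $L\supset K$ be complete for a non-archimedean absolute value that is trivial on
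$K$. Let $u_n\in L^b$ and $t_n\in L^c$, $n\ge0$, be vectors of norm less than $1$ with
\[
u_n=\Phi_n(u_n,t_n,u_{n+1}),\qquad t_{n+1}=T_n(u_n,t_n).
\]
Assume that the entries of $\Phi_n$ lie in the ideal $(t)+(u)^2$ of $K[[u,t,u']]$, and
that those of $T_n$ lie in the ideal $(t)$ of $K[[u,t]]$. Then every coordinate of every
$u_n$ and $t_n$ is the value at $t_0$ of a power series over $K$ without constant term.
\end{Lem}

\begin{proof}
On sequences $\psi=(\psi_n)$ of $b$-tuples of series in $(t)\subset K[[t]]$, define
\[
(S\psi)_n=\Phi_n\bigl(\psi_n,\,t,\,\psi_{n+1}(T_n(\psi_n,t))\bigr).
\]
If $\psi\equiv\psi'$ modulo $(t)^r$, then $S\psi\equiv S\psi'$ modulo $(t)^{r+1}$. So $S$
has a fixed point $\psi$.

We have $\|t_{n+1}\|\le\|t_n\|$. Also $\|u_n\|\le\max\{\|t_n\|,\|u_n\|^2\}$, so
$\|u_n\|\le\|t_n\|$. Put $\epsilon_n=\|u_n-\psi_n(t_n)\|$. Power series over $K$ are
$1$-Lipschitz on the open unit polydisc, so
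\[
\|u_{n+1}-\psi_{n+1}(T_n(\psi_n(t_n),t_n))\|\le\max\{\epsilon_n,\epsilon_{n+1}\}.
\]
The hypothesis on $\Phi_n$ now gives
$\epsilon_n\le\|t_0\|\max\{\epsilon_n,\epsilon_{n+1}\}$. Hence $\sup_n\epsilon_n=0$. Thus
$u_n=\psi_n(t_n)$ and $t_{n+1}=T_n(\psi_n(t_n),t_n)$, and the lemma follows by induction.
\end{proof}

\begin{Lem}\label{canon}
Let $F$ be a dominant polynomial self-map of $\A^M$ over $\Qb$. Let
$\xi\in\mathbb R_{>0}^M$ and $\delta>1$, and assume that every monomial $x^\nu$ of $F_i$
satisfies $\nu\cdot\xi\le\delta\xi_i$. Put
$h_\xi(P)=\sum_vn_v\max_j\xi_j^{-1}\log^+|P_j|_v$, so that $h_\xi\asymp h$. Then the limit
\[
\hat h_F(P)=\lim_{n\to\infty}\delta^{-n}h_\xi(F^n(P))
\]
exists, and there is a constant $C$ with
\[
\hat h_F\circ F=\delta\hat h_F,\qquad 0\le\hat h_F\le Ch^+,\qquad
h^+\circ F^n\le C\delta^nh^+.
\]
Moreover $\delta_F\le\delta$.
\end{Lem}

\begin{proof}
The triangle inequality gives $h_\xi\circ F\le\delta h_\xi+c$ for some $c\ge0$. So the
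sequence $\delta^{-n}\bigl(h_\xi(F^n(P))+c/(\delta-1)\bigr)$ is nonnegative and
nonincreasing. This proves the assertions on heights. The $i$-th coordinate of $F^n$ has
$\xi$-weighted degree at most $\delta^n\xi_i$, which gives $\delta_F\le\delta$.
\end{proof}

\end{document}
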